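\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{known}{Theorem A}
\newtheorem*{corollary}{Corollary}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title[Counting zeros of partial sums]{The maximal error in counting the zeros of partial sums of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of zeros of $\sum_{n\le X}n^{-s}$ up to height $T$ differs from $(T/2\pi)\log X$ by at most $(\pi/(8\sqrt2)+o(1))\sqrt{X\log X}$, and that the order $\sqrt{X\log X}$ is best possible. If the gaps between primes are $O(p^\epsilon)$, the constant is also best possible.
\end{abstract}

\maketitle

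The zeros of the Dirichlet polynomials
\[
F_X(s)=\sum_{n\le X}n^{-s}
\]
have been studied since P.~Tur\'an \cite{Tu} connected them with the Riemann Hypothesis. Their extent to the right was found by H.~L.~Montgomery \cite{Mo} and by Montgomery and R.~C.~Vaughan \cite{MV}, and their extent to the left by M.~Balazard and O.~Vel\'asquez Casta\~n\'on \cite{BV}. They were counted by S.~M.~Gonek and A.~H.~Ledoan \cite{GL}, whose method was carried over to cyclotomic fields by Ledoan, A.~Roy and A.~Zaharescu \cite{LRZ}. Our aim is to find the true size of the error in this count.

Throughout, $X\ge2$ is an integer and $N_X(T)$ is the number of zeros of $F_X(s)$ with ordinates in $(0,T]$. We put
\[
S_X(T)=N_X(T)-\frac{T}{2\pi}\log X,\qquad E(X)=\sup_{T>0}|S_X(T)|.
\]
Gonek and Ledoan \cite[Theorem 2]{GL} proved that $E(X)\ll X$. We prove unconditionally, in Theorems \ref{upper} and \ref{order}, that
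\[
0<\limsup_{X\to\infty}\frac{E(X)}{\sqrt{X\log X}}\le\frac{\pi}{8\sqrt2}=0.2776\ldots,
\]
and that $E(X)\asymp\sqrt{X\log X}$ outside a set of $X$ of arbitrarily small upper density. In Theorem \ref{sharp} we show that
\begin{equation}\label{asymp}
E(X)\sim\frac{\pi}{8\sqrt2}\sqrt{X\log X}
\end{equation}
for almost all $X$, provided that a weak form of Cram\'er's conjecture holds.

We begin by recording two known results on short intervals. They are needed only for Theorem \ref{order}.

\begin{known}
{\rm(a)} There is a $c_0>0$ such that the $x\in[2,Z]$ for which $(x,x+x^{1/5}]$ contains fewer than $x^{1/5}/(2\log x)$ primes form a set of measure $O(Z^{1-c_0})$.

{\rm(b)} For each fixed $0<\delta<1/2$ there is a $c_1>0$ with the following property. If $2\le h\le Z^{1/2}$, then for all but $O(Zh^{-c_1})$ integers $x\in[Z/2,3Z]$, at least $\delta h/2$ integers in $(x,x+h]$ have a prime factor exceeding $Z^{1-\delta}$.
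\end{known}

\begin{proof}
Part (a) is due to Bazzanella and Perelli \cite[Corollary 1(i) and Theorem 2(i)]{BP}; see also \cite{GT}. Part (b) is Corollary 1.1 of Matom\"aki and Radziwi{\l}{\l} \cite{MR}, applied to the indicator function of the $Z^{1-\delta}$-smooth numbers, whose mean value is $1+\log(1-\delta)+o(1)$.
\end{proof}

The factor $\pi$ in \eqref{asymp} comes from the rate at which a power series with bounded coefficients can decay. Such series were studied by Borwein, Erd\'elyi and K\'os \cite{BEK} and by G\"unt\"urk \cite{Gu}, and we claim no novelty for the next lemma. Write $q_j=(-1)^{\lfloor\sqrt j\rfloor}$. By the spectrum of $\psi$ we mean the support of $\hat\psi(u)=\int\psi(x)e^{-iux}\,dx$.

\begin{lemma}\label{theta}
Let $A(s)=\sum_{j\ge0}a_je^{-js}$ with $|a_j|\le1$, let $b>0$, and suppose that $A(1/p)\ll|p|^2e^{-b^2\Re p/4}$ for $\Re p\ge1$. Then $\sum_ja_j\psi(\sqrt j)=0$ for every even Schwartz function $\psi$ with spectrum in $(-b,b)$. The hypothesis holds for $a_j=q_j$ and $b=\pi$. If it holds with $b>\pi$, then $|a_0|<1$.
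\end{lemma}

\begin{proof}
Let $\nu=\frac12\sum a_j(\delta_{\sqrt j}+\delta_{-\sqrt j})$. Then $\langle\hat\nu,e^{-pu^2/4}\rangle=2\sqrt{\pi/p}\,A(1/p)$. This is the Laplace transform of the image of the tempered distribution $\hat\nu$ under $u\mapsto u^2/4$. By the support theorem for Laplace transforms, that image is supported in $[b^2/4,\infty)$. An even test function is a smooth function of $u^2$, so the first assertion follows. The second follows from
\[
(1-e^{-1/p})\sum_{j\ge0}q_je^{-j/p}=\sum_{k\in\mathbb Z}(-1)^ke^{-k^2/p}=\sqrt{\pi p}\sum_{k\in\mathbb Z}e^{-\pi^2(k+1/2)^2p}.
\]

For the third, let $\psi_0(x)=\sin(\pi x)/(\pi x(1-x^2))$. Its spectrum is $[-\pi,\pi]$, and $q_j\psi_0(\sqrt j)\le0$ for $j\ge1$. Choose an even Schwartz function $\chi$ with spectrum in $[-1,1]$, $\hat\chi\ge0$ and $\chi(0)=1$; then $|\chi(x)|<1$ for $x\ne0$. Testing the $q_j$ against $\psi_0((1-\epsilon)x)\chi(\epsilon x)$ and letting $\epsilon\to0$, we find that $\sum_{j\ge1}|\psi_0(\sqrt j)|=1$. Testing the $a_j$ against $\psi_0(x)\chi(\epsilon x)$ with $\epsilon<b-\pi$ now gives $|a_0|<1$.
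\end{proof}

\begin{theorem}\label{upper}
As $X\to\infty$ we have, uniformly for $T>0$,
\[
\Big|N_X(T)-\frac T{2\pi}\log X\Big|\le\Big(\frac{\pi}{8\sqrt2}+o(1)\Big)\sqrt{X\log X}.
\]
\end{theorem}

As in \cite{GL}, we reduce the problem to counting real zeros. We bound their number by complex analysis, as is done for polynomials in \cite{BEK}.

\begin{proof}
We may assume that $T$ is not an ordinate. Apply the argument principle to the rectangle with vertices $-U$, $2$, $2+iT$, $-U+iT$ and let $U\to\infty$. We find that $2\pi S_X(T)$ is, to within $O(1)$, the change in the argument of $\sum_{n\le X}(X/n)^{iT}(n/X)^z$ along $-2\le z<\infty$. Let $L=\log X$ and $n_0=\lfloor\sqrt XL^{-5}\rfloor$, and set
\[
g(z)=\sum_{n\le X}b_n(n/X)^z,\qquad b_n=\Re\big(e^{i\alpha}(X/n)^{iT}\big),
\]
where $\alpha\in\{0,1/L\}$ is chosen so that $|b_{n_0}|\gg1/L$. Then $b_X=1+o(1)$, and $|S_X(T)|$ is at most half the number of zeros of $g$ in $[-2,\infty)$, plus $O(1)$.

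With $H=\sqrt XL^{-4}$ we have
\begin{multline*}
\frac1{H\sqrt{2\pi}}\int_{-\infty}^\infty g(L+iy)\Big(\frac X{n_0}\Big)^{L+iy}e^{-y^2/2H^2}dy\\
=\sum_{n\le X}b_n\Big(\frac n{n_0}\Big)^Le^{-H^2\log^2(n/n_0)/2}=b_{n_0}+O(1/X).
\end{multline*}
The range $|y|>HL^2$ is negligible. Hence there is a point $z^*=L+iy$ with $|y|\le\sqrt XL^{-2}$ and
\begin{equation}\label{zstar}
\log|g(z^*)|\ge-\big(\tfrac12+o(1)\big)L^2.
\end{equation}
Since $|g(z)|\le X^{1+|z|}$, Jensen's formula centered at $z^*$ shows that $g$ has $O(\sqrt X)$ zeros in $[-2,\sqrt X/L]$.

For any collection of positive zeros $z_i$, the maximum principle gives
\begin{equation}\label{blaschke}
|g(z)|\le X\prod_i\Big|\frac{z-z_i}{z+z_i}\Big|\qquad(\Re z\ge0).
\end{equation}
For real $z\ge X$ we have $g(z)\ge b_X-\sum_{j\ge1}e^{-j}>1/3$. Thus all $z_i<X$, and \eqref{blaschke} at $z=X$ gives $\sum z_i\ll XL$. So only $O(X^{1/4}L)$ zeros exceed $X^{3/4}$.

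Let $z_1,\dots,z_K$ be the zeros in $[\sqrt X/L,X^{3/4}]$. We claim that
\begin{equation}\label{two}
\sum_{i\le K}\frac1{z_i}\le\Big(\frac14+o(1)\Big)L,\qquad\sum_{i\le K}z_i\le\Big(\frac{\pi^2}8+o(1)\Big)X.
\end{equation}
At $z^*$ the product in \eqref{blaschke} is $\exp(-(2+o(1))L\sum1/z_i)$, so the first bound follows from \eqref{zstar}. For the second, note that $|g(z)|\le1+X/\Re z$ when $\Re z>0$, whence $|g(X/p)|\le6|p|^2$ for $\Re p\ge1/2$. In this half-plane, therefore,
\[
|g(X/p)|\le6|p|^2\prod_{i\le K}\Big|\frac{p-X/z_i}{p-1+X/z_i}\Big|.
\]
Suppose that $\sum z_i\ge b^2X/8$ along a sequence of pairs $(X,T)$ with $X\to\infty$, where $b>\pi$. On a subsequence $b_{X-j}\to a_j$ for every $j$, and then $g(X/p)\to A(1/p)=\sum a_je^{-j/p}$ by dominated convergence. Since $X/z_i\ge X^{1/4}$, we obtain
\[
|A(1/p)|\le6|p|^2e^{-(2\Re p-1)b^2/8}.
\]
As $a_0=1$, this contradicts Lemma \ref{theta}.

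By \eqref{two} and Cauchy's inequality, $K^2\le(\pi^2/32+o(1))XL$, which proves the theorem.
\end{proof}

Equality in the last step requires the zeros to coincide, and this suggests how to obtain lower bounds. From now on $f$, $f_0$ and $f_\theta$ denote completely multiplicative functions of modulus $1$. We use Bohr's method, as in \cite{Tu} and \cite{Mo}.

\begin{lemma}\label{bohr}
If $\sum_{n\le X}f(n)n^{-s}$ has a zero of order at least $W$, then $N_X(T+1)-N_X(T)\ge W$ for arbitrarily large $T$. In particular, $E(X)\ge W/2-\log X$.
\end{lemma}

\begin{proof}
By Kronecker's theorem, the sum is a locally uniform limit of translates $F_X(s+iT_k)$ with $T_k\to\infty$. Now apply Hurwitz's theorem.
\end{proof}

To produce such zeros, fix $0<\omega<\pi$, $0<\delta<\delta'<1/2$ and $1/2\le\gamma<1$. We always take $X$ large in terms of all fixed parameters. Put
\begin{gather*}
W=\Big\lfloor\frac\omega4\sqrt{\delta X\log X}\Big\rfloor,\\
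\xi(x)=\omega\sqrt{X\log(X/x)},\qquad\Delta(x)=\frac{x(1+\xi(x))}{\omega^2X}.
\end{gather*}
Let $V$ be the complex vector space of functions
\[
w(x)=g(\xi(x)),\qquad g(\xi)=e^{-\xi^2/8W}P(\xi^2),
\]
where $P$ is a polynomial of degree less than $W$. If $\sum_{n\le X}f(n)w(n)=0$ for all $w\in V$, then $\sum_{n\le X}f(n)n^{-s}$ vanishes to order at least $W$ at $s=-\omega^2X/8W$.

Let $X_0=X^{1-\delta'+o(1)}$. A \emph{weight} is a continuous function $\phi\ge0$ on $[X_0,X]$ with $\phi(X)\le\log X$ and
\[
|\phi(x)-\phi(y)|\le3+3|\xi(x)-\xi(y)|^\gamma.
\]
With $\gamma'=(1+\gamma)/2$, define
\[
w^*(x)=\int_{-\infty}^\infty|g(u)|e^{-|\xi(x)-u|^{\gamma'}}du,\qquad\|w\|=\int_{X_0}^Xw^*e^{-2\phi}\,dx.
\]
We have $\Delta\gg1$, and $w^*$ and $e^{\phi}$ change by bounded factors when $x$ moves by $\Delta(x)$. Hence
\begin{equation}\label{point}
w^*(x)e^{-2\phi(x)}\ll\frac{\|w\|}{\Delta(x)},\qquad\sum_{X_0\le n\le X}w^*(n)e^{-2\phi(n)}\ll\|w\|.
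\end{equation}
The implied constants here and in the statements of the next three lemmas depend at most on $\gamma$.

\begin{lemma}\label{growth}
Let $w\in V$ and let $\phi$ be a weight.

{\rm(a)} If $x\in[X_0,X]$ and $|\zeta-x|\le x/2$, then $w(\zeta)\ll w^*(x)e^{16|\zeta-x|/\Delta(x)}$. In particular, $|w|+\Delta|w'|\ll w^*$.

{\rm(b)} For some $c=c(\gamma)>0$ we have $\|w\|\ll\int_{X_0}^{X-c}|w|e^{-2\phi}dx$.

{\rm(c)} We have $\sum_{n\le2X_0}|w(n)|\le\|w\|/X$.
\end{lemma}

\begin{proof}
Normalize so that $\|g\|_2=1$. The function $g$ is a combination of the Hermite functions $h_n(\xi/\sqrt{4W})$ with $n<2W$, and $\hat g(u)$ is a combination of the $h_n(u\sqrt{4W})$. Mehler's formula
\[
\sum_{n\ge0}\lambda^nh_n(x)^2=\big(\pi(1-\lambda^2)\big)^{-1/2}e^{-x^2(1-\lambda)/(1+\lambda)},
\]
with $\lambda$ close to $1$, shows that for each $\epsilon>0$ there is a $c_\epsilon>0$ with
\begin{equation}\label{tails}
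\begin{aligned}
|g(\xi)|&\le e^{-c_\epsilon\xi^2/W}&&(|\xi|\ge4(1+\epsilon)W),\\
|\hat g(u)|&\le e^{-c_\epsilon Wu^2}&&(|u|\ge1+\epsilon).
\end{aligned}
\end{equation}
It follows that $g\ll1$ and $\int_{-5W}^{5W}|g|\gg1$. So $w^*$ and $\|w\|$ are at least $e^{-o(W)}$. Since $\xi(2X_0)\sim4W\sqrt{\delta'/\delta}$, we obtain (c).

Take $\hat K$ in a suitable Gevrey class, equal to $1$ on $[-2,2]$ and supported in $[-3,3]$, so that $K(z)\ll\exp(3|\Im z|-|z|^{\gamma'})$. By \eqref{tails}, $g(z)=\int K(z-u)g(u)\,du+O(e^{-cW})$ when $\Im z=o(W)$. Let $R=|\zeta-x|/\Delta(x)$ and $\xi=\xi(x)$. We have $w(\zeta)=g(z)$, where $z^2=\omega^2X\log(X/\zeta)$ and $\Re z\ge0$. The distance $d=|z-\xi|$ satisfies
\[
d\max(d,\xi)\le|z^2-\xi^2|\le2R(1+\xi)\ll X.
\]
Thus $d=o(W)$ and $d\le4R+1$, and $g(z)\ll e^{4d}w^*(x)$. This is (a).

Regard $m=\Delta e^{-2\phi}$ and $w^*$ as even functions of $\xi$ on $|\xi|\le\xi(X_0)$. Then $\log m(\xi)-\log m(u)\ll1+|\xi-u|^\gamma$. Fubini's theorem and \eqref{tails} give $\int w^*m\,d\xi\ll\int|g|m\,d\xi$. By (a), the range $|\xi|\le c'$ contributes to the right side $O(c')$ times the left side, so it may be removed if $c'$ is small. Since $|dx|=2\xi(1+\xi)^{-1}\Delta\,d\xi$, we obtain (b).
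\end{proof}

We shall rotate the values of $f$ on a set $\cA$ of integers. Given $f$ and $\cA$, call an interval $C$ of length $|C|\ge1$ \emph{$\beta$-good} if
\[
\sum_{n\in C\cap\cA}|\Im(e^{i\alpha}f(n))|\ge\beta|C|\qquad\text{for all real }\alpha.
\]
Call an interval \emph{$(\beta,h)$-rich} if at least half of it is filled by disjoint $\beta$-good subintervals of length at most $h$. The next two lemmas give a weighted inequality of Logvinenko--Sereda type. The plan of combining a growth bound with a local estimate follows Kovrijkine \cite{Ko}.

\begin{lemma}\label{local}
There is an absolute constant $0<\kappa<1/18$ with the following property. Let $N\ge1$ and $0<\beta\le1$, and let $u$ be holomorphic with $|u|\le e^N|u(x)|$ on $|\zeta-x|\le R$. If $I\ni x$ has length $\kappa R$ and is $(\beta,\kappa^2\beta R/N)$-rich, then
\[
\beta|u(x)|\ll\frac{e^{N/72}}{|I|}\sum_{n\in I\cap\cA}|\Im(f(n)u(n))|.
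\]
\end{lemma}

\begin{proof}
Rescale so that $x=0$, $R=1$ and $u(0)=1$. By Jensen's formula, $u$ has $k\le2N/\log(1/\kappa)$ zeros $z_i$ in $|\zeta|\le\sqrt\kappa$. Write $u=u_1\prod(1-\zeta/z_i)$. Then $|u_1|\le e^N$, and the Borel--Carath\'eodory inequality gives $u_1'/u_1\ll N/\sqrt\kappa$ on $I$. Hence $\arg u$, taken modulo $\pi$, has total variation $O(N)$ on $I$.

Discard the good intervals on which $\arg u$ varies by more than $\beta/4$, and those that come within $\kappa^2\beta/N$ of some $z_i$. Their total length is $O(\kappa^2)$. The mean of $\sum_i\log^+(1/|1-y/z_i|)$ over $y\in I$ is $O(k)$. After discarding further intervals of total length at most $|I|/10$, we may therefore suppose that this sum is $O(k)$ at one point, and hence at every point, of each remaining interval. If $\kappa$ is small, these intervals fill a quarter of $I$, and on them $|u|\ge e^{-O(k+N\sqrt\kappa)}\ge e^{-N/72}$. In the original scale, each such interval $C$ contributes at least $\frac12\beta|C|e^{-N/72}|u(x)|$ to the sum.
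\end{proof}

Changing $f(p)$ changes $f$ at every multiple of $p$. To allow for this, let $0.9X\le X'<X$ and suppose that $X_0=X'/d_0$ with $d_0$ an integer. For $w\in V$ put
\begin{gather*}
v(x)=w(x)+\sum_{2\le d\le X'/x}f(d)w(dx),\\
Q(w)=\sum_{n\in\cA}e^{-\phi(n)}|\Im(f(n)v(n))|.
\end{gather*}
The function $v$ is given by one analytic formula on each of the \emph{pieces} $(X'/2,X]$ and $(X'/(d+1),X'/d]$, $2\le d<d_0$. Let $\Delta_0(x)=\Delta(x)$ for $x>X'$, and $\Delta_0(x)=x\Delta(X')/X'$ for $x\le X'$.

\begin{lemma}\label{linear}
Let $X'\le X_1\le X$, let $B$ be large in terms of $\gamma$, and let $\phi$ be a weight. Suppose that

{\rm(i)} $\phi\ge B$ on $[X_0,X_1]$, $\phi\ge16\log\log X$ on $[X_0,X']$, and $\phi(dx)\le\phi(x)$ whenever $d$ is an integer and $X_0\le x\le dx\le X'$;

{\rm(ii)} each $x\in(X_0,X_1]$ lies in an interval $I(x)$ of length $\kappa\phi(x)\Delta_0(x)$, contained in one piece, which is $(\beta,\kappa^3\beta\Delta_0(x))$-rich for some $\beta\in[e^{-\phi(x)/4},1]$.

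Then for all $w\in V$,
\[
\int_{X_0}^{X_1}|w|e^{-2\phi}dx\ll e^{-B/8}\big(Q(w)+\|w\|\big).
\]
\end{lemma}

\begin{proof}
Let $v^*(x)=w^*(x)+\sum_{2\le d\le X'/x}w^*(dx)$. For each $d$ that occurs we have $d\Delta_0(x)\le\Delta(dx)$. By Lemma \ref{growth}(a), the continuation of $v$ from $I(x)$ is $O(e^{16\phi(x)}v^*(x))$ on the disc of radius $\phi(x)\Delta_0(x)$ about $x$. So either $|v(x)|\le e^{-\phi(x)}v^*(x)$, or Lemma \ref{local} applies with $N=18\phi(x)$. For $n\in I(x)$ we have $|\xi(n)-\xi(x)|\le4\kappa\phi(x)+1$, and hence $|\phi(n)-\phi(x)|\le\phi(x)/4$. In both cases, then,
\begin{multline*}
|v(x)|e^{-2\phi(x)}\ll v^*(x)e^{-3\phi(x)}\\
+\frac{e^{-\phi(x)/4}}{|I(x)|}\sum_{n\in I(x)\cap\cA}e^{-\phi(n)}|\Im(f(n)v(n))|.
\end{multline*}
For fixed $n$, the integral of $1/|I(x)|$ over the $x$ with $n\in I(x)$ is $O(1)$. Indeed, these lengths are all comparable when $x\le X'$, while $|dx|/\Delta_0\le2\,d\xi$ when $x>X'$. Since $v=w$ on $(X',X_1]$, integration disposes of this range.

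For $x\le X'$, M\"obius inversion gives $w(x)=\sum_{d\le X'/x}\mu(d)f(d)v(dx)$. By (i), with all integrals taken over $[X_0,X']$,
\[
\int|w|e^{-2\phi}\ll\log X\int|v|e^{-2\phi},\qquad\int v^*e^{-2\phi}\ll\|w\|\log X.
\]
The logarithms are absorbed because $\log X\le e^{\phi/8}$ in this range.
\end{proof}

Our last lemma turns such an inequality into exact vanishing.

\begin{lemma}\label{fixed}
Let $V'$ be a complex subspace of $V$, and let $f_\theta$ depend continuously on a point $\theta$ of the box $\prod_{n\in\cA}[-\rho_n,\rho_n]$. Put
\[
D_\theta(w)=\Re\sum_{n\le X}f_\theta(n)w(n)+\sum_{n\in\cA}\theta_n\Im(f(n)v(n)).
\]
If $|D_\theta(w)|\le\sum_{n\in\cA}\rho_n|\Im(f(n)v(n))|$ for all $\theta$ and all $w\in V'$, then there is a $\theta$ such that $\sum_{n\le X}f_\theta(n)w(n)=0$ for all $w\in V'$.
\end{lemma}

\begin{proof}
Given $\theta$, consider the points $\theta'$ of the box for which $D_\theta(w)=\sum\theta_n'\Im(f(n)v(n))$ identically on $V'$. They form a convex set, which is nonempty by the Hahn--Banach theorem, and this correspondence has closed graph. Kakutani's theorem provides a fixed point $\theta'=\theta$. There $\Re\sum f_\theta(n)w(n)=0$ for all $w\in V'$, and we may replace $w$ by $iw$.
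\end{proof}

We can now show that the order of magnitude in Theorem \ref{upper} is correct.

\begin{theorem}\label{order}
There is an absolute constant $c>0$ such that, for every $\epsilon>0$, the integers $X$ with $E(X)<\epsilon\sqrt{X\log X}$ have upper density $O(\epsilon^c)$.
\end{theorem}

We start from $f(n)=n^{it}$, for which $\sum f(n)w(n)$ is governed by the behavior of $w$ near a few points. The weight can then be large wherever primes might be scarce.

\begin{proof}
Let $Z<X\le2Z$ and $L=\log2Z$. Take $\delta$ small in terms of $c_0$, and put $\delta'=2\delta$ and $\gamma=1-\min(\delta,c_1/4)$. Let $B$ be a large absolute constant, and let $\omega$ be small in terms of $B$. Set
\begin{gather*}
X'=X(1-Z^{-2\delta}),\qquad d_0=\lfloor Z^{2\delta}\rfloor,\qquad A=\lfloor Z^{10\delta}\rfloor+\sqrt2,\\
H=\sqrt{Z/A},\qquad f(n)=n^{2\pi iAX},\qquad\nu(x)=AX/x.
\end{gather*}
Then $\dist(mA,\mathbb Z)\gg1/m$ for $m\ge1$, and
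\begin{equation}\label{sizes}
\begin{aligned}
\Delta_0(x)&\asymp\omega^{-2}+\omega^{-1}H\sqrt{\nu(x)-A}&&(x>X'),\\
\Delta_0(x)&\gg Z^{2\delta}H&&(X_0\le x\le X').
\end{aligned}
\end{equation}
Let $\cC$ consist of $X$ and the $x\in[X_0/2,X]$ with $m\nu(x)\in\mathbb Z$ for some $1\le m\le2L^2$. These points are at least $Z^{1-O(\delta)}$ apart. Let $Y_0$ be the set of $y\in\cC$ with $\nu(y)\le A+L^{200}$, and let $\cZ$ be the set of $x\le X$ within $L^{200}H$ of $Y_0$. Thus $\cZ$ contains $HL^{O(1)}$ integers. Let $Y_2$ consist of the points of $[X_0,X']$ of the form $ay/m$, where $y\in\cC\cup\{X'\}$ and $a,m$ are positive integers with $m\le d_0$.

Given a set $\cE$, call a point \emph{$\cE$-clear} if $\cE$ has density at most $Z^{-c_0/4}$ in every interval of length at least $1$ containing it. By Vitali's lemma, the other points are covered by such intervals of total length $O(|\cE|Z^{c_0/4})$. Let $\cE_1$ be the part of $[Z^{0.9},3Z]$ that is exceptional in Theorem A(a). Call a prime $p>Z^{0.9}$ \emph{admissible} if all its multiples up to $2Z$ are $\cE_1$-clear; only $O(Z^{1-3c_0/4})$ of these primes are not. Enlarge $\cE_1$ to $\cE_2$ by including the $x\in[Z^{0.9},3Z]$ for which $(x,x+x^{1/5}]$ has fewer than $x^{1/5}/(4\log x)$ admissible primes. Then $|\cE_2|\ll LZ^{1-3c_0/4}$.

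Each point of $\cC\cup Y_2$ is $X$ times one of $Z^{O(\delta)}$ numbers, which are $\gg Z^{-2\delta}$ and independent of $X$. After discarding $o(Z)$ values of $X$, we may therefore assume that all these points are $\cE_2$-clear. Let $Y_1$ be the set of $\cE_1$-clear points of $[X',X]\setminus\cZ$. With $\Lambda=16\log L$, let $\phi(x)$ be the least of the three numbers
\begin{gather*}
B+\dist(\xi(x),\xi(Y_0))^\gamma,\qquad\Lambda+\dist(\xi(x),\xi(Y_1))^\gamma,\\
2\Lambda+\big(\sqrt XL^{-1}\dist(\log x,\log Y_2)\big)^\gamma.
\end{gather*}
This is a weight. It satisfies Lemma \ref{linear}(i) with $X_1=X$, because $Y_0,Y_1\subset[X',X]$, while $Y_2$ contains $X'$ and is closed under taking multiples up to $X'$. Since $Y_2$ contains the points $X'/d$, the length $\kappa\phi(x)\Delta_0(x)$ is small compared with that of the piece containing $x$. Let $I(x)\ni x$ be any interval of this length in that piece.

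Let $\cA$ consist of the integers in $\cZ$ having a prime factor greater than $Z^{1-\delta}$, the primes in $(X/2,X]$, and the admissible primes in $(X_0,X/2]$ with no multiple in $\cZ$. We verify condition (ii) in two cases.

Suppose first that $x$ is within $L^{200}H/5$ of some $y\in Y_0$, so that $I(x)\subset\cZ$. We use subintervals $C$ of integer length $h\asymp\sqrt\omega\,\Delta(x)$. Fix $m_0$ large in terms of $\delta$, and consider $\sum_{n\in C}f(n)^{2m}$ for $1\le m\le m_0$. If $\nu(x)-A$ is less than a small multiple of $m_0^{-2}$, this sum is $O(m_0)$ by the Kusmin--Landau inequality, while $h\gg\omega^{-3/2}$. Otherwise it is $O(H)$ by van der Corput's second derivative test, while $h\gg H/(m_0\sqrt\omega)$. So by the Erd\H os--Tur\'an inequality, for each $\alpha$ at most $\delta h/4$ integers in $C$ have $|\Im(e^{i\alpha}f(n))|\le1/m_0$. Thus $C$ is $\beta$-good with $\beta=\delta/4m_0$, unless it is exceptional in Theorem A(b). As $B$ is large and $\omega$ is small, it suffices to show that exceptional starting points form a small proportion of $I(x)$.

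If $y=X$, choose $M=2^i\omega^{-2}$ with $M\asymp X-x+\omega^{-2}$, and take $h=\lceil\sqrt{M/\omega}\rceil$. Here $I(x)$ lies within $O(BM)$ of $X$. By Markov's inequality we may discard
\[
\ll Z\sum_{i\ge0}(2^i\omega^{-2})^{-c_1/4}\ll\omega^{c_1/2}Z
\]
values of $X$ and suppose that, for every $M$, this range contains $O(BM^{1-c_1/4})$ exceptional points. This suffices, since here $\phi(x)=B+\xi(x)^\gamma$ and so $|I(x)|\gg M^{(1+\gamma)/2}\ge M^{1-c_1/8}$. If $y\ne X$, we can take $h=HL^{O(1)}$, depending only on $Z$, $\omega$ and $y/X$. After discarding $o(Z)$ values of $X$, there are at most $HZ^{-c_1/10}=o(|I(x)|)$ exceptional points within $L^{200}H$ of each such $y$.

Suppose next that $\dist(x,Y_0)>L^{200}H/5$. Then $\phi(x)\ge\Lambda$ and $\Delta_0(x)\ge Z^{0.24}$. We claim that
\begin{equation}\label{near}
|x-y|\le Z^{O(\delta)}|I(x)|\quad\text{for some }y\in Y_0\cup Y_1\cup Y_2.
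\end{equation}
Note that $\phi(x)\le B+\xi(x)^\gamma$. If $\phi(x)$ is one of the first two numbers in its definition, the corresponding distance $d$ satisfies $d\le\xi(x)$ and $d\le Z^\delta\phi(x)$. Then \eqref{near} follows from $|x-y|\ll1+d\,\xi(x)\omega^{-2}$ and $\xi(x)\omega^{-2}\le Z^{O(\delta)}\Delta_0(x)$. If $\phi(x)$ is the third number, then either $x\le X'$ or $\xi(x)\ge\sqrt XL^{-1}\log(x/X')$. Either way $\Delta_0(x)\ge Z^{1/2-O(\delta)}$, and \eqref{near} follows again. When $x\le X'$ we may take $y\in Y_2$, since $X'\in Y_2$.

By \eqref{near} and clearness, $\cE_1$ has density $o(1)$ in $I(x)$, and so has $\cE_2$ if $x\le X'$. Divide $I(x)$ into intervals $C$ of length $h\asymp L^{-5}\Delta_0(x)$. Almost all of them contain $\gg h/L$ primes of $\cA$. (Primes with a multiple in $\cZ$ matter only when $x\le X'$, and then they number $o(h/L)$ by \eqref{sizes}.) Suppose that
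\begin{equation}\label{minor}
\dist(m\nu,\mathbb Z)\ge L^3/h\quad\text{on }C\qquad(1\le m\le2L^2).
\end{equation}
Then the Erd\H os--Tur\'an and Kusmin--Landau inequalities show that only $O(h/L^2)$ integers in $C$ have $|\Im(e^{i\alpha}f(n))|\le L^{-2}$, so such a $C$ is $L^{-4}$-good.

Now \eqref{minor} holds if $\nu(x)-A$ is less than a small multiple of $L^{-4}$. Otherwise $h\gg HL^{-7}$, and since $|\nu'|\gg H^{-2}$, it holds when $\dist(C,\cC)\ge L^{11}H$. If $I(x)$ comes within $L^{11}H$ of a point $y\in\cC$, then $|I(x)|\ge L^{12}H$. For $y\in Y_0$ this follows from the assumption on $x$, and for other $y$ it follows from \eqref{sizes}. Hence \eqref{minor} holds for almost all $C$, and (ii) holds with $\beta=L^{-4}=e^{-\Lambda/4}$.

Lemmas \ref{growth}(b) and \ref{linear} now give
\begin{equation}\label{coercive}
\|w\|\ll e^{-B/8}Q(w)\qquad(w\in V).
\end{equation}

We turn to $\sum_{n\le X}f(n)w(n)$. For integers $k>A$ put $x_k=AX/k$ and $H_k=x_k/\sqrt{AX}$. Cut the sum at $X+\frac12$ and at the half-integers nearest to those $x_k$ which exceed $X_0$. Lemma \ref{growth}(c) covers the part below the lowest cut. The part immediately to the right of $x_{k+1}$ equals
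\[
\oint\frac{\zeta^{2\pi iAX}e^{-2\pi ik\zeta}}{e^{2\pi i\zeta}-1}\,w(\zeta)\,d\zeta,
\]
taken around the square whose diagonal joins the two cuts. At $\zeta=x+iu$ the fraction is
\[
\ll\exp\big(-2\pi|u|\min(\nu(x)-k,\,k+1-\nu(x))+O(AX|u|^3x^{-3})\big).
\]
This is $O(e^{-c(u/H_l)^2})$ on the sides that end next to a point $x_l$, and $O(e^{-c|u|})$ on those that end at $X+\frac12$. Also $\Delta(X)=\omega^{-2}$ and $H_k/\Delta(x_k)\le\omega(A\log(k/A))^{-1/2}\ll\omega$. Lemma \ref{growth}(a) therefore yields
\[
\sum_{n\le X}f(n)w(n)\ll w^*(X)+\sum_{x_k>X_0}H_kw^*(x_k)+\frac{\|w\|}X.
\]
On $Y_0$ we have $\phi=B$. If $x_k\notin Y_0$, then $x_k\in Y_1\cup Y_2$, so $e^{2\phi(x_k)}\le L^{64}$, while $H_k/\Delta(x_k)\ll L^{-100}$. The intervals $[x_k,x_k+\Delta(x_k)]$ are disjoint. Hence the sum is $O((\omega e^{2B}+L^{-36})\|w\|)$, which is $O(\|w\|)$.

Finally, let $p_n$ be the largest prime factor of $n\in\cA$. These primes are distinct and exceed $\sqrt X$. For $|\theta_n|\le\rho_n=e^{-\phi(n)}$, obtain $f_\theta$ from $f$ by multiplying each $f(p_n)$ by $e^{i\theta_n}$. Then
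\[
\sum_{l\le X}(f_\theta(l)-f(l))w(l)=\sum_{n\in\cA}(e^{i\theta_n}-1)\sum_{l\le X,\ p_n\mid l}f(l)w(l).
\]
The inner sum is $f(n)v(n)$ together with extra terms of two kinds.

If $n\le X/2$, the extra terms have $l>X'$, and so $l\in Y_1$. Then $\rho_n\le e^{-2\Lambda}\le e^{-2\phi(l)}$, and by \eqref{point} these terms contribute $O(\|w\|)$.

If $n=mp_n\in\cZ$, the extra terms have $l=an/m$ with $a<m\le2Z^\delta$. Those with $l\le2X_0$ are negligible. The others lie within $L^{200}H$ of $Y_2$, so $\phi(l)\le2\Lambda+1$ and $w(l)\ll L^{64}\|w\|/(Z^{2\delta}H)$. There are at most $Z^\delta HL^{O(1)}$ of them, so they contribute $o(\|w\|)$.

Moreover $\sum_{n\in\cA}\rho_n^2|v(n)|\ll\|w\|$, by (i) and \eqref{point}. Altogether $D_\theta(w)\ll\|w\|$, with a constant independent of $B$. By \eqref{coercive}, Lemma \ref{fixed} applies with $V'=V$ when $B$ is large. Lemma \ref{bohr} then gives $E(X)\gg\omega\sqrt{X\log X}$ for all but $O(\omega^{c_1/2}Z)$ integers $X\in(Z,2Z]$. This proves the theorem.
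\end{proof}

To reach the constant of Theorem \ref{upper} we must let $\delta\to1/2$ and $\omega\to\pi$. The first step calls for primes in very short intervals. For the second, $f(X-j)$ has to imitate the signs $q_j$.

\begin{theorem}\label{sharp}
Assume that for every $\epsilon>0$ and all large $x$ there is a prime in $[x,x+x^\epsilon]$. Then \eqref{asymp} holds as $X\to\infty$ through a set of integers of density one.
\end{theorem}

\begin{proof}
Fix $1\le\omega<\pi$ and $\delta<\delta'<1/2$, and take $\gamma=1/2$, $X'=0.9X$ and $d_0=\lfloor X^{\delta'}\rfloor$. We choose, each in terms of its predecessors, a small $\rho>0$, large integers $r$, $J$, $J_1$ with $3\mid J_1$, and a small $\eta>0$. Let $Z<X\le2Z$, $M=\lfloor Z^\eta\rfloor$, $\Lambda=\frac1{100}\log M$ and $X_1=X-J_1$. We write $n=X-j$. Partition the integers in $(X_0,X]$ into consecutive \emph{cells}. These are single points for $j<J_1$ and have length $\asymp\min(j,M)^{2/5}$ thereafter, with a division at $j=M$.

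Call $n\in(X-M,X]$ \emph{free} if it has a prime factor $p_n>P=M^{10}$. We first show that, for all but $O(J_1\eta^4Z)$ values of $X$, at least two thirds of each cell in $(X-M,X]$ is free. Discarding $O(MZ/P)$ values of $X$, we may suppose that no $n$ in this range is divisible by a power $p^k>P^2$ of a prime $p\le P$. For a cell $C$ with $h$ elements put
\[
T_p=\sum_{k\ge1,\ p^k\le P^2}\big(\#\{n\in C:p^k\mid n\}-hp^{-k}\big)\log p.
\]
If more than a third of $C$ is not free, Chebyshev's identity for $\log n$ gives $\sum_{p\le P}T_p\gg h\log Z$. As functions of $X$, the $T_p$ have coprime periods at most $P^2$ and mean zero. They are bounded by $2\log P$, and $|T_p|$ has mean $O(hp^{-1}\log p)$. So the fourth moment of $\sum_{p\le P}T_p$ over $Z<X\le2Z$ is $O((h^2+P^{12}/Z)\log^4P)$. The cell thus fails for $O(\eta^4h^{-2}Z)$ values of $X$. Summing over the cells proves the assertion.

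Next choose $f_0$ so that, in each cell $C$ with $j\ge M$,
\[
\Big|\sum_{n\in C}f_0(n)\Big|\le|C|^{2/3},\qquad\Big|\sum_{p\in C}f_0(p)^2\Big|\le|C|^{2/3}.
\]
This is possible because, if the $f_0(p)$ are independent and uniform on the circle, the $2k$th moments of these sums are $O_k(|C|^kX)$ by the divisor bound, and $k$ may be taken large.

Let $y=y(x)=X\log(X/x)$ and $\tau=\tau(x)=\Theta(y/J)$, where $\Theta$ is smooth and nondecreasing, $\Theta(u)=u^r$ for $0\le u\le1$, and $\Theta(u)=2\pi/3$ for $u\ge2$. Let $\chi$ be the nonprincipal character modulo $3$. Each $p_n$ divides just one integer in $(X-M,X]$. By altering $f_0$ at these primes only, we can therefore prescribe $f$ at the free integers. We take
\[
f(X-j)=q_j\exp\big(i\chi(j)\tau(X-j)\big)\qquad(0\le j<J_1).
\]
In each cell with $J_1\le j<M$, we pair every nonfree integer with a free one carrying the opposite value, and give the remaining integers the three cube roots of unity in rotation. The sum of $f$ over such a cell is $O(1)$.

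Let $\cA$ consist of the free integers and the primes in $(X_0,X-M]$ with no multiple in $(X-M,X]$. Define the weight
\[
\phi(x)=\min\Big(\frac1{50}\log^+\frac yJ,\ \Lambda\Big)+2\Lambda\min\Big(1,\frac{\max(X'-x,0)}{0.4X}\Big).
\]
The cells with $J_1\le j<M$ are $\beta$-good with an absolute $\beta>0$. By our hypothesis, a cell with $j\ge M$ contains at least $|C|X^{-o(1)}$ primes. Since $|\Im z|\ge\frac12(1-\Re z^2)$ for $|z|=1$, it is $e^{-\Lambda/4}$-good unless it contains an excluded prime. There are at most $M$ excluded primes, all at most $X/2$, where $\Delta_0\ge M^5$. Everywhere $\Delta_0(X-j)\gg\min(j,M)^{1/2}$. Hence Lemma \ref{linear} applies to $\cA\cap(X_0,X_1]$, with $B=\frac1{50}\log(J_1/J)$.

Let $V'\subset V$ correspond to polynomials of degree less than $W-2r$. Write $w\in V'$ as $w_2+iw_1$ with $w_1,w_2$ real, and put
\begin{gather*}
U_k=\tau^kw_k,\qquad\tilde w_k=(y/J)^{kr}w_k\in V,\\
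U^*=\sum_{k=1}^2\tilde w_k^*\min(1,J/y)^{kr},\qquad\cN=\int_{X_0}^X(|U_1|+|U_2|)e^{-2\phi}dx.
\end{gather*}
When $J$ is large, $\phi+\frac12kr\log^+(y/J)$ is again a weight. So Lemma \ref{growth}(b) and \eqref{point} give
\begin{equation}\label{norms}
\sum_{X_0\le n\le X}U^*(n)e^{-2\phi(n)}\ll\cN,\qquad\|w\|\ll_rJ^{2r}\cN.
\end{equation}
By Lemma \ref{growth}(a), $U_k\ll U^*$, and $U_k'\ll U^*/\Delta$ on $[X_1,X]$. Since $\tilde w_k$ vanishes to order at least $r$ at $X$, Schwarz's lemma on the disc of radius $r$ shows that $U_k\ll U^*/r$ for $X-x\le2\sqrt r$. We call a quantity \emph{small} if it is $O(r^{-1/4}\cN)$. By \eqref{norms}, each of the following is small: the sum of $|U_k|$ over $j\le2\sqrt r$, the sum of $U^*/\Delta$ over $\sqrt r\le j\le J_1$, and consequently the sum of $U^*$ over the squares $j$ in the latter range.

For $j<J_1$, with $\chi=\chi(j)$ and $\Psi=\frac13(1+2\cos\Theta)$, we have at $n=X-j$
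\begin{align}
q_j\tau\Im(fw)&=\cos(\chi\tau)U_1+\chi\frac{\sin\tau}\tau U_2,\label{im}\\
q_j\Re(fw)&=\Psi(y/J)w_2+\Big(\frac23-\chi^2\Big)\frac{1-\cos\tau}{\tau^2}U_2-\chi\frac{\sin\tau}\tau U_1.\label{re}
\end{align}
Group the $j$ into consecutive triples. As $\sin\tau/\tau\gg1$, the values of \eqref{im} on a triple control $|U_1|+|U_2|$ there, up to $O(U^*/\Delta)$. So the part of $\cN$ from $[X_1,X]$ is, apart from a small error, $O(Q'(w))$, where
\[
Q'(w)=\sum_{n\in\cA}\tau(n)e^{-\phi(n)}|\Im(f(n)v(n))|.
\]
The same holds for the part from $[X_0,X_1]$, by Lemma \ref{linear} and \eqref{norms}, if $J_1$ is large. Hence
\begin{equation}\label{coercive2}
\cN\ll Q'(w),
\end{equation}
with an absolute constant.

We now show that $\Re\sum_{n\le X}f(n)w(n)$ is small. The factors $\frac23-\chi^2$ and $\chi$ in \eqref{re} sum to zero over a triple, and $q_j$ changes only at squares. So the last two terms of \eqref{re} make a small contribution.

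For the first term, write $w_2=g\circ\xi$ and choose $\epsilon>0$ with $\omega(1+2\epsilon)+\epsilon<\pi$. By \eqref{point} and \eqref{tails}, $g(\xi)\ll(1+|\xi|)\|w\|$, and $g$ differs uniformly by $o(\|w\|)$ from an even Schwartz function $g_1$ with spectrum in $[-1-2\epsilon,1+2\epsilon]$. Since $\Psi(u^2)$ is smooth and compactly supported, we also have
\[
\Psi(u^2/J)=\Psi_1(u)+O_{r,\epsilon}\big(J^{-3r}(1+|u|)^{-10}\big),
\]
where $\Psi_1$ is an even Schwartz function with spectrum in $[-\epsilon,\epsilon]$. As $y(X-j)=j+o(1)$ for $j<J_1$, the first term of \eqref{re} contributes
\[
\sum_{j\ge0}q_j\Psi_1(\sqrt j)g_1(\omega\sqrt j)+O_{r,\epsilon}(J^{-3r}\|w\|).
\]
The sum vanishes by Lemma \ref{theta}, and the error is small by \eqref{norms}.

Let $\mathcal D$ be the set of integers up to $X-M$ that are divisible by $p_n$ for some free $n$. Its elements have $j\ge M^{10}$, so $\Delta\gg M^5$ at those exceeding $X_0$. An interval of length $M^5$ contains at most $M$ of them. Thus
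\[
\sum_{n\in\mathcal D}|w(n)|\ll(M^{-4}e^{6\Lambda}+X^{-1})\|w\|=o(\|w\|),
\]
and we may replace $f$ by $f_0$ for $j\ge M$. On each cell with $j\ge J_1$, replace $w$ by its value at one point and use the cancellation in the cell. These cells contribute
\[
\ll\sum_{X_0<n\le X_1}\min(j,M)^{-1/10}w^*(n)\ll J_1^{-1/20}\|w\|,
\]
which is small. Lemma \ref{growth}(c) covers $n\le X_0$.

Finally, let $|\theta_n|\le\rho_n=\rho\tau(n)e^{-\phi(n)}$. Obtain $f_\theta$ from $f$ by multiplying $f(p)$ by $e^{i\theta_p}$ for the primes $p\le X-M$ in $\cA$, and $f(p_n)$ by $e^{i\theta_n/a}$ for free $n$, where $p_n^a\,\|\,n$. Expand as at the end of the proof of Theorem \ref{order}. The terms in $\mathcal D$ contribute $o(\|w\|)$. So do the multiples exceeding $X'$ of the primes $p\le X/2$ in $\cA$, since $\rho_p\ll e^{-3\Lambda}$ while $\phi\le\Lambda$ beyond $X'$. The terms of second order contribute
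\[
\ll\rho^2\sum_{X_0<n\le X}\tau(n)^2e^{-2\phi(n)}|w(n)|\ll\rho^2\cN.
\]
Hence $D_\theta(w)\ll(\rho^2+r^{-1/4})\cN$. By \eqref{coercive2}, $|D_\theta(w)|\le\rho Q'(w)$ if $\rho$ is small and $r$ is large.

Lemma \ref{fixed} now provides a zero of order at least $W-2r$, and Lemma \ref{bohr} gives
\[
E(X)\ge\big(\omega\sqrt\delta/8-o(1)\big)\sqrt{X\log X}.
\]
As $\eta$ may be arbitrarily small, this holds on a set of density one. Letting $\omega\to\pi$ and $\delta\to1/2$ and using Theorem \ref{upper}, we obtain \eqref{asymp}.
\end{proof}

The same construction shows that the extreme error occurs with both signs.

\begin{corollary}
Under the hypothesis of Theorem \ref{sharp}, each of
\[
\limsup_{T\to\infty}S_X(T),\quad-\liminf_{T\to\infty}S_X(T),\quad\tfrac12\sup_{T>0}\big(N_X(T+1)-N_X(T)\big)
\]
is asymptotic to $\frac{\pi}{8\sqrt2}\sqrt{X\log X}$ on a set of $X$ of density one.
\end{corollary}

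\begin{proof}
On such a set, the last proof and Lemma \ref{bohr} give
\[
S_X(T+1)-S_X(T)\ge\Big(\frac{\pi}{4\sqrt2}-o(1)\Big)\sqrt{X\log X}
\]
for arbitrarily large $T$. Now apply Theorem \ref{upper} to each term on the left.
\end{proof}

We have not been able to remove the hypothesis from Theorem \ref{sharp}, nor the exceptional sets from Theorems \ref{order} and \ref{sharp}. Does \eqref{asymp} hold as $X\to\infty$ through all the integers? To treat every $X$ by the present method, one would need to know that long runs of consecutive integers just below $X$ cannot be composed almost entirely of small primes.

\end{document}
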